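\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ek}{\mathsf{k}}
\newcommand{\eh}{\mathsf{h}}
\newcommand{\et}{\mathsf{t}}
\newcommand{\emm}{\mathsf{m}}
\newcommand{\ew}{\mathsf{w}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}.\ }

\title{Non-ribbon 2-knots of braid index four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the surface braids of degree four whose closures are 2-knots. Such a surface braid is ribbon or, up to conjugation and reflections, belongs to an explicit list of three infinite families and three sporadic examples. The list therefore gives all non-ribbon 2-knots of braid index four. The groups of the infinite families are $\Z/p\rtimes\Z$, and the groups of the sporadic knots are Cappell--Shaneson groups $\Z^3\rtimes\Z$. In particular, for $n\geq3$ the $n$-twist spin of every non-trivial knot has braid index at least five.
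\end{abstract}

\maketitle

\section{Introduction}
A {\it 2-knot} is a smoothly embedded oriented 2-sphere in $\mathbb{R}^4$. By a theorem of Viro and Kamada \cite{Kamada94,KamadaBook}, it can be moved into a tubular neighborhood of the standard 2-sphere so as to become a simple branched covering of that sphere. It is then the closure of a {\it surface braid}, and the least possible degree of the covering is its {\it braid index}. Kamada \cite{Kamada92} proved that surfaces of braid index at most three are ribbon, and he gave standard forms for the 2-knots among them \cite{Kamada98}. Non-ribbon surfaces appear at braid index four. Examples are the 2-twist spun torus $(2,p)$-knots \cite{Kamada92,CJKS} and, in genus one, the turned spun torus $(2,p)$-knots, which were braided by Nakamura \cite{Nakamura}.

This raises the question of which non-ribbon surfaces have braid index four. Earlier answers assume that the surface has a chart with few vertices of some kind. A 4-chart with at most one crossing is ribbon \cite{NH}, and so is a chart of a 2-knot with at most two crossings \cite{NS2}. Nagase and Shima \cite{NS3} showed that a linear minimal 4-chart with three crossings is essentially the chart of the 2-twist spun trefoil. Lower bounds for the braid index are also obtained from the number of meridians needed to generate the knot group \cite{KST,Tanaka}, but these say little when two meridians suffice.

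Here we answer the question for 2-knots, with no assumption on charts. We show that a surface braid of degree four whose closure is a 2-knot is ribbon or belongs to an explicit list (Theorem \ref{main}). The list consists of three infinite families, whose knot groups have finite cyclic commutator subgroups, and three sporadic examples, whose knot groups have commutator subgroup $\Z^3$. It follows that a surface braid of degree four whose closure is a ribbon 2-knot is itself ribbon (Corollary \ref{cor1}). It also follows that for $n\geq 2$ the $n$-twist spin of a non-trivial knot has braid index at least five, unless $n=2$ and the knot is a 2-bridge knot (Corollary \ref{cor2}).

The proof uses charts for a two-generator presentation of the 4-braid group modulo its center. The dual of such a chart is a tiling of the 2-sphere by triangles and rhombi. These are the cells of Brady's nonpositively curved complex \cite{Brady,CP}. The flat planes in that complex were classified by Barr\'e and Pichot \cite{BP}, and our patches and strips are modeled on their lozenge components and strips. The new observation is that in a minimal chart each branch point contributes curvature at most $2\pi/3$. A 2-knot braided with degree four has exactly six branch points. So the tiling is flat everywhere else, and this makes it possible to list the monodromies.

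Section \ref{prelim} recalls braid systems and introduces the charts. Section \ref{statement} contains the list and the statement of Theorem \ref{main}. The theorem and its corollaries are proved in Section \ref{pf}, and Section \ref{examples} gives examples.

\section{Surface braids of degree four}\label{prelim}

\subsection{Braid systems}
All surface braids in this paper are simple. We refer to \cite{KamadaBook} for the facts about them recalled here.

\begin{df}
A {\it braid system} is a tuple $(\beta_1,\ldots,\beta_n)$ in the braid group $B_4$ such that each $\beta_i$ is conjugate to $\sigma_1^{\pm1}$ and $\beta_1\cdots\beta_n=1$. A {\it slide} replaces $(\beta_i,\beta_{i+1})$ by $(\beta_i\beta_{i+1}\beta_i^{-1},\beta_i)$, or conversely. A braid system is {\it ribbon} if slides take it to the form $(\beta_1,\beta_1^{-1},\beta_2,\beta_2^{-1},\ldots)$. Two braid systems are {\it similar} if they are related by slides, simultaneous conjugations, the automorphism $\sigma_i\mapsto\sigma_i^{-1}$, and the reversal $(\beta_1,\ldots,\beta_n)\mapsto(\beta_n^{-1},\ldots,\beta_1^{-1})$.
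\end{df}

Equivalence classes of surface braids of degree four with $n$ branch points correspond to braid systems with $n$ entries up to slides. We therefore speak of the closure of a braid system. The closure has Euler characteristic $8-n$, and it is connected if and only if the permutations of the $\beta_i$ generate a transitive group. The closure of a ribbon system is a ribbon surface. The closures of similar systems agree up to mirror image and orientation.

The group $B_4$ acts from the right on 4-tuples of group elements, with $\sigma_i$ replacing $(x_i,x_{i+1})$ by $(x_ix_{i+1}x_i^{-1},x_i)$. The knot group of the closure is generated by four meridians $X=(x_1,\ldots,x_4)$, subject to
\begin{equation}\label{group}
X\cdot\beta_i=X\qquad(i=1,\ldots,n).
\end{equation}

Put
\[
a=\sigma_1,\quad b=\sigma_2,\quad c=\sigma_3,\quad \delta=abc,\quad d=\delta c\delta^{-1}=ac^{-1}bca^{-1},\quad \eta=a\delta .
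\]
Conjugation by $\delta$ permutes $a,b,c,d$ cyclically. In particular $b$ and $d$ are half twists along disjoint arcs, and $\delta=bcd=cda=dab$. The center of $B_4$ is generated by $\delta^4=\eta^3$. For integers $i,j$ put
\[
b_{i,j}=a^ic^j\,b\,c^{-j}a^{-i},\qquad d_{i,j}=a^ic^j\,d\,c^{-j}a^{-i}=b_{i+1,j-1}.
\]
The permutation of $b_{i,j}$ fixes $1$ if $i$ is even, and it is $(2\,3)$ or $(1\,4)$ if and only if $i+j$ is even.

Artin's two-generator presentation of $B_4$ gives
\begin{equation}\label{pres}
G=B_4/\langle\delta^4\rangle=\langle a,\delta\mid \delta^4,\ (a\delta)^3,\ a\delta^2a\delta^2a^{-1}\delta^2a^{-1}\delta^2\rangle .
\end{equation}
The exponent sum defines a homomorphism $G\to\Z/12$ with $a\mapsto1$ and $\delta\mapsto3$. Comparing exponent sums also shows that distinct conjugates of $a^{\pm1}$ in $B_4$ remain distinct in $G$. A braid system defines a {\it monodromy} $\pi_1(S^2-\{n\text{ points}\})\to G$. Reading the monodromy along any system of disjoint arcs from a base point to the $n$ points, with either orientation of $S^2$, gives a similar braid system.

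\subsection{Cyclic charts and their dual tilings}

\begin{df}
A {\it cyclic chart} is a finite graph in $S^2$, possibly with closed edges, whose edges are co-oriented and labeled by $a$ or $\delta$. We require that the word read around each vertex is, up to cyclic permutation and inversion, the letter $a$ or one of the relators in (\ref{pres}). A vertex with the word $a$, with the word $(a\delta)^3$, or with the last relator is called a {\it black vertex}, a {\it trivalent vertex}, or a {\it crossing} respectively.
\end{df}

Reading words along loops gives a homomorphism to $G$ from the fundamental group of the complement of the black vertices. Every monodromy is obtained in this way: realize it by a map to the 2-complex of (\ref{pres}) and apply transversality (see \cite{Kamada07}). Reversing all co-orientations applies the automorphism $a\mapsto a^{-1}$, $\delta\mapsto\delta^{-1}$. This is $\sigma_i\mapsto\sigma_i^{-1}$ followed by conjugation by $ac^{-1}$, so the result is a similar braid system.

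Suppose that a disk contains at most one black vertex. If we change the chart inside the disk, keeping the boundary word and the set of black vertices, then the monodromy is unchanged. Indeed, every loop can be pushed off the disk.

For a cyclic chart $\Gamma$, let $\Gamma_a$ be the union of the edges labeled $a$. A corner of $\Gamma_a$ at a crossing is {\it acute} if it lies between two letters $a^{\pm1}$ with the same exponent, and {\it obtuse} otherwise. A component of $\Gamma_a$ which has a vertex has a dual cell decomposition of $S^2$, which we call its {\it tiling}. The co-orientations give {\it arrows} on the edges of the tiling. A black vertex gives a monogon, and a trivalent vertex gives a triangle whose arrows run around it. A crossing gives a {\it rhombus}, whose arrows run from one obtuse corner to the other.

Walking along an arrow reads the letter $a$. Passing across a corner from one edge to the next reads a power of $\delta$, whose exponent in $\Z/4$ we call the {\it weight}. The corner of a monogon has weight $0$, and each corner of a rhombus has weight $2$. A corner of a triangle has weight $1$ when it is passed from the arriving edge to the leaving edge, and weight $-1$ in the other direction.

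\section{The non-ribbon 2-knots of braid index four}\label{statement}
We first give the list. For odd $p\geq5$, put
\begin{align*}
\mathcal{A}_p&=(b,\ b_{2,1},\ b_{4,2},\ b_{p+4,2}^{-1},\ b_{p+2,1}^{-1},\ b_{p,0}^{-1}),\\
\mathcal{B}_p&=(b,\ b_{2,p-2},\ b_{p+1,p-1},\ d_{p+1,p-1}^{-1},\ d_{p-1,1}^{-1},\ d^{-1}).
\end{align*}
For $p=2q-1\geq3$, put
\[
\mathcal{C}_p=(b,\ d^{-1},\ b_{q,q-1},\ d_{q,q-1}^{-1},\ \gamma a\gamma^{-1},\ \gamma c^{-1}\gamma^{-1}),\qquad \gamma=a^{q-1}d^{-2}.
\]
For the sporadic examples we use the tuples
\begin{gather*}
\Omega_1=(d^{-1},\,b),\qquad \Omega_2=(b_{2,3},\,d_{3,2}^{-1},\,d^{-1},\,b),\\
\Omega_3=(b_{2,4},\,b_{4,5},\,d_{5,4}^{-1},\,d_{4,2}^{-1},\,d^{-1},\,b).
\end{gather*}
Let $\Omega_\ell^{(i)}$ be obtained from $\Omega_\ell$ by replacing each entry $\beta$ by $g\beta g^{-1}$, where $g=\eta^ic^{-\ell-1}$. Put
\[
\mathcal{S}_1=\Omega_3^{(0)},\qquad \mathcal{S}_2=(\Omega_1^{(2)},\Omega_2^{(0)}),\qquad \mathcal{S}_3=(\Omega_1^{(2)},\Omega_1^{(1)},\Omega_1^{(0)}).
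\]
Let $\Lambda=\Z[t,t^{-1}]$. For a $\Lambda$-module $N$, let $N\rtimes\Z$ be the semidirect product in which the generator of $\Z$ acts by $t$.

\begin{thm}\label{main}
\begin{enumerate}[\rm(1)]
\item If the closure of a surface braid of degree four is a 2-knot, then its braid system is ribbon, or is similar to one of
\[
\mathcal{A}_p,\ \mathcal{B}_p\ \ (p=5,7,\ldots),\qquad \mathcal{C}_p\ \ (p=3,5,\ldots),\qquad \mathcal{S}_1,\ \mathcal{S}_2,\ \mathcal{S}_3 .
\]
\item Each tuple in this list is a braid system, and its closure is a non-ribbon 2-knot of braid index four. The knot group is $N\rtimes\Z$, where
\[
N=\begin{cases}
\Lambda/(p,\,t+1)\cong\Z/p & \text{for }\mathcal{A}_p,\ \mathcal{B}_p,\ \mathcal{C}_p,\\
\Lambda/(t^3-(m-1)t^2+mt-1)\cong\Z^3 & \text{for }\mathcal{S}_m .
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
The groups distinguish the knots in the list, except for the three knots which have the same $p\geq5$. We do not decide whether some of these three coincide. By \cite{CJKS} and the theorem, one of them is the 2-twist spun torus $(2,p)$-knot, up to mirror image and orientation.
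\end{rem}

\section{Proof of Theorem \ref{main}}\label{pf}
We prove (1) in Steps 1--6, and (2) in Steps 7 and 8.

\step{1}
Take a braid system with $n$ entries, where $0<n\leq6$. Among the cyclic charts with its monodromy, choose $\Gamma$ with the least total number of trivalent vertices and crossings, and then with the least number of closed edges labeled $a$. We show that $\Gamma_a$ has the following properties.
\begin{enumerate}[(M1)]
\item No edge joins two trivalent vertices.
\item If an edge joins two distinct crossings, then on each side of it one of the two corners is acute and the other is obtuse.
\item No edge joins a black vertex to a crossing.
\item Suppose that a trivalent vertex is joined to a black vertex by an edge $\alpha$, and to a crossing by an edge $\alpha'$. Then, on the side of $\alpha'$ which faces $\alpha$, the corner of the crossing is obtuse.
\end{enumerate}
Let $H=\langle a,\delta\mid\delta^4\rangle$. Two words which are conjugate in $H$ are the boundary words of a chart on an annulus whose vertices all have the word $\delta^{\pm4}$.

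Suppose that one of the properties fails, and take a thin disk around the edges concerned. For (M1) and (M2) its boundary word is trivial in $H$, so both vertices can be removed. For (M3) it is conjugate in $H$ to $a^{\pm1}$, so the crossing can be removed. For (M4) it is, up to inversion and reading backwards,
\[
a\delta\cdot\delta^2a\delta^2a\delta^2a^{-1}\delta^2\cdot\delta^2 .
\]
This is conjugate in $H$ to $a\delta a\delta^2$, which is the boundary word of a trivalent vertex joined to a black vertex. Again the crossing can be removed. Each case contradicts the choice of $\Gamma$.

\step{2}
We show that the braid system is ribbon unless $\Gamma_a$ is connected and has a flat tiling.

Call a component $\Gamma_0$ of $\Gamma_a$ {\it innermost} if all other components lie in one complementary region of $\Gamma_0$. Let $k$ be its number of black vertices. A disk containing $\Gamma_0$ and missing the other components has a boundary word $\delta^j$. If $k=0$, then $\delta^j=1$ in $G$. Hence $4\mid j$ and $\Gamma_0$ can be removed, which is a contradiction. So $k>0$. We call $\Gamma_0$ a {\it free edge} if it is an edge with two black vertices, and a {\it tripod} if it is a trivalent vertex joined to three black vertices.

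Suppose that $\Gamma_0$ is neither of these, and that either $\Gamma_0=\Gamma_a$ or $k\leq3$. Consider the tiling of $\Gamma_0$. If $\Gamma_0\neq\Gamma_a$, we call the vertex dual to the region which contains the other components {\it exceptional}. Around any other vertex the weights add up to $0$. Around the exceptional vertex they add up to $\pm j$. Here $j\not\equiv2\pmod4$, because $3j$ is congruent modulo $12$ to a sum of at most three terms $\pm1$. Therefore no edge of $\Gamma_0$ joins two adjacent ends of one crossing, since it would bound a region of total weight $2$. An edge which joins opposite ends of one crossing satisfies the conclusion of (M2).

By (M3), each monogon is adjacent to a triangle. By (M1) and (M4), no triangle is adjacent to two monogons, because the corners of a crossing are alternately acute and obtuse. We merge each monogon with its triangle and call the resulting bigon a {\it cap}. From now on a {\it triangle} means one which is not part of a cap. We denote corners as follows:
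\begin{itemize}
\item $A$ and $O$ are the acute and obtuse corners of a rhombus;
\item $C$ is the corner of a cap at which the monogon was attached, and it has weight $2$;
\item $T$ is the other corner of a cap, or a corner of a triangle.
\end{itemize}
Around each vertex we read a cyclic word in these letters. By (M1), (M2) and (M4), adjacent letters are distinct, and both neighbors of a $C$ are $O$. Each of $T,A,C$ lies between an arriving edge and a leaving edge, and $O$ does not. So the number of letters other than $O$ is even, and along these letters the passages from arriving to leaving and from leaving to arriving alternate.

Give $O$ the angle $2$ and the other corners the angle $1$, in units of $\pi/3$. Let $\theta(v)$ be the sum of the angles at a vertex $v$. Suppose that $v$ is not exceptional and $\theta(v)\leq6$. Then its word has at most two letters $O$.
\begin{itemize}
\item With no $O$, the word is $(TA)^r$, of weight $2r\pm r$. This forces $r\geq4$, which is impossible.
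\item With one $O$, the word is $(TA)^rO$ up to reflection, of weight $2r\pm r+2$. This forces $r=2$.
\item With two, the word has length four. Since its weight is even, both or neither of the other two letters are $T$.
\end{itemize}
Hence $\theta(v)\geq6$ at every non-exceptional vertex. Up to reflection, equality holds only for
\begin{equation}\label{five}
AOAO,\qquad TOTO,\qquad TATAO,\qquad COAO,\qquad COCO .
\end{equation}
The angle sum of a triangle or a rhombus is the Euclidean one, and that of a cap exceeds the Euclidean one by $2$. So Euler's formula gives
\begin{equation}\label{GB}
\sum_v(\theta(v)-6)=2k-12 .
\end{equation}
If there is an exceptional vertex, then the left side is at least $-5$, contrary to $k\leq3$. If $\Gamma_0=\Gamma_a$, then $k=6$ and every vertex is one of (\ref{five}). In this case we say that $\Gamma$ is {\it flat}.

Suppose that $\Gamma$ is not flat. If a component of $\Gamma_a$ is a free edge, then slides take the system to $(\beta,\beta^{-1},\beta_3,\ldots,\beta_n)$. The system $(\beta_3,\ldots,\beta_n)$ has at most four entries, so it has no flat chart, and it is ribbon by induction on $n$.

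If there is no free edge, then $\Gamma_a$ is disconnected, because the region around a tripod has weight $\pm3$. So there are two innermost components. Each is a tripod or has at least four black vertices. As $n\leq 6$, both are tripods. The three loops around the black vertices of a tripod read a conjugate of $(a,b,c)$ or of $(c^{-1},b^{-1},a^{-1})$. Thus the system is similar to
\[
(a,\ b,\ c,\ gc^{-1}g^{-1},\ gb^{-1}g^{-1},\ ga^{-1}g^{-1})
\]
for some $g$ which commutes with $\delta$. The centralizer of $\delta$ in $B_4$ is $\langle\delta\rangle$ (see \cite{BDM}), and conjugation of a tuple by its product is realized by slides. So we may take $g=1$, and the system is ribbon.

From now on we assume that $\Gamma$ is flat.

\step{3}
We describe the pieces of a flat tiling.

An edge is {\it inner} if it has a rhombus on each side. Any other edge has a rhombus on exactly one side, so it has an acute end and an obtuse end. A corner $T$ has type $AA$, $AO$ or $OO$ according to its two neighbors. The corner $T$ of a cap has type $AA$. A triangle has either three corners of type $AO$, in which case we call it a {\it wheel}, or one corner of each type. Types $AA$ and $AO$ occur only at the vertices $TATAO$, once each. As there are six caps, {\it there are exactly two wheels}.

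We label the edges of caps by $\ek$ and the edges of wheels by $\ew$. In any other triangle we label the edges opposite to the corners of types $AA$, $AO$, $OO$ by $\et$, $\eh$, $\emm$ respectively. The list (\ref{five}) gives the following rules.
\begin{enumerate}[(R1)]
\item At an acute corner of a rhombus, either both sides are inner, or one is $\ek$, $\eh$ or $\emm$ and the other is inner, $\et$ or $\ew$.
\item At an obtuse corner of a rhombus, either both sides are inner, or one is inner and the other is $\ek$, $\emm$ or $\ew$, or both are $\ek$, or each is $\eh$ or $\et$. The last case occurs exactly at the vertices $TOTO$.
\end{enumerate}

{\it Patches.} Glue the rhombi along the inner edges only, and call each component a {\it patch}. A patch is a planar surface. Its interior vertices are $AOAO$. Its boundary vertices are acute corners $A$, obtuse corners $O$, straight vertices $AO$, and reflex corners $OAO$. At a vertex $TATAO$ we say that the face with the corner of type $AA$ {\it precedes} the corner of type $AO$. The shape of this vertex gives one more rule.
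\begin{enumerate}[(R1)]
\setcounter{enumi}{2}
\item One edge of the preceding face meets an edge $\et$ or $\ew$ at an acute corner of a patch. Its other edge at this vertex continues straight into an edge $\emm$ or $\ew$, along the boundary of a patch.
\end{enumerate}

Orient $S^2$, and identify each rhombus with a unit square whose arrows point east and north, preserving orientation. A patch then develops into the square lattice, with translations as holonomy. For a patch $P$, the Gauss--Bonnet formula says that $\#A+\#O-\#OAO=4\chi(P)$. Directing each boundary edge from its obtuse end to its acute end shows that $\#A=\#O+\#OAO$. Thus $\#O=2\chi(P)$. So {\it a patch is an annulus without obtuse corners, or a disk with two obtuse corners}. The boundary of a disk patch consists of two paths which follow the arrows from one obtuse corner to the other. We call them {\it staircases}. They have the same displacement in the lattice.

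\begin{figure}
\centering
\begin{tikzpicture}[scale=1.5,baseline=0]
\draw (-1,0)--(-.5,.866)--(1.5,.866)--(2,0)--(1.5,-.866)--(-.5,-.866)--cycle;
\foreach \x in {0,1}{
\draw[fill=black!10] (\x,0)--(\x-.5,.866)--(\x+.5,.866)--cycle;
\draw[fill=black!10] (\x,0)--(\x-.5,-.866)--(\x+.5,-.866)--cycle;
\node at (\x,1) {$\emm$}; \node at (\x,-1) {$\emm$};
\node at (\x-.33,.35) {$\et$}; \node at (\x+.33,.35) {$\eh$};
\node at (\x-.33,-.35) {$\eh$}; \node at (\x+.33,-.35) {$\et$};}
\end{tikzpicture}
\hspace{18mm}
\begin{tikzpicture}[scale=.5,baseline=15mm]
\draw[black!20] (0,0) grid (6,6);
\draw[thick] (0,0)--(0,4)--(2,4)--(2,5)--(4,5)--(4,6)--(6,6)--(6,4)--(5,4)--(5,2)--(4,2)--(4,0)--cycle;
\foreach \x/\y in {0/0,2/4,4/5,5/4,4/2}{\fill (\x,\y) circle (.15);}
\end{tikzpicture}
\caption{Left: a strip of length two whose rows have opposite directions. Right: the disk patch which gives $\mathcal{S}_1$. The dots are the corners $C$ of the caps, two of which are at the lower left.}
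\label{fig}
\end{figure}

{\it Strips.} Join two vertices $TOTO$ when they are the obtuse vertices of one rhombus. This arranges these vertices in cycles and paths. A path with $\ell\geq1$ vertices, together with the faces at them, is a {\it strip} of length $\ell$ (Figure \ref{fig}). It has a {\it row} of $\ell$ triangles on each side, and a rhombus at each {\it end}. By (R1), each row has a direction in which every triangle is passed from $\et$ to $\eh$ and precedes the next one.

We list the sides of an end as $(s_1,s_2\mid s_1',s_2')$, where $s_1,s_2$ belong to the two rows and $s_i'$ meets $s_i$ at an acute corner. By (R1) and (R2) there are five kinds of ends:
\begin{gather*}
E_1:(\et,\et\mid\ek,\ek),\qquad E_2:(\et,\eh\mid\ek,\text{inner}),\qquad E_3:(\et,\eh\mid\emm,\text{inner}),\\
E_4:(\eh,\eh\mid\ew,\text{inner}),\qquad E_5:(\eh,\eh\mid\text{inner},\text{inner}).
\end{gather*}
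Either both rows run from an end $E_1$ to an end $E_4$ or $E_5$, or the rows have opposite directions and each end is $E_2$ or $E_3$.

A row is {\it straight} if its last $\eh$ meets $\ew$ in an end $E_4$. Otherwise the row {\it turns}. By (R3), the last $\emm$ of a turning row stops at an acute corner of a patch. Its last $\eh$ continues straight, either into an edge $\ew$ or into the first $\emm$ of a row which starts at an end $E_3$. We say that the row turns into a wheel, or into that end. Every end $E_3$ arises in this way.

Finally consider the two caps at a vertex $COCO$. By (R3), each has exactly one edge which stops at an acute corner of a patch. If these two edges start at the same obtuse corner, then by (R1) and (R2) they belong to an end $E_1$. We say that the other obtuse corner at this vertex is {\it behind} that end. Otherwise both rhombi have the sides $(\ek,\ek\mid\ew,\text{inner})$. Then each cap precedes a corner of a wheel, and we call the caps {\it twins}.

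\step{4}
We compare the two staircases of a disk patch, and show that each cap leads to a wheel through at most one row.

We disregard the patches which are single rhombi in the interior of a strip or cycle, or at an end $E_1$. Start at an obtuse corner of any other patch and follow the boundary in either direction. By Step 3 we first read one of the following {\it arms}. Here $\ell$ is the length of the row to which the edges $\emm$ belong.
\[
\begin{array}{l|l|c|c}
\text{outgoing arm}&\text{starts at}&L&o\\ \hline
\ek&\text{twins}&1&0\\
\eh&\text{an end }E_4&1&0\\
\ek\emm^\ell&\text{the corner behind }E_1\text{, for a turning row}&\ell+1&0\\
\eh\emm^\ell&\text{an end from which a row turns into }E_3&\ell+1&0\\
\et\ek\ek\emm^\ell&\text{an end }E_2&\ell+2&1
\end{array}
\]
\[
\begin{array}{l|l|c}
\text{incoming arm}&\text{starts at}&M\\ \hline
\ek\ew&\text{twins}&2\\
\eh\ew&\text{an end from which a row turns into a wheel}&2\\
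\ek\emm^\ell\ew&\text{the corner behind }E_1\text{, for a straight row}&\ell+2\\
\et&\text{an end }E_3&1
\end{array}
\]
Every arm stops at an acute corner. An incoming arm is straight and has length $M$. An outgoing arm goes $L$ steps forward and $o$ steps sideways. The only sideways step is the first $\ek$ of $\et\ek\ek\emm^\ell$.

Order the corners of each wheel cyclically, going along each edge $\ew$ from its acute end to its obtuse end. Call a corner of a wheel {\it plain} if it is preceded by a cap whose corner $C$ is at a vertex $COAO$.

An outgoing arm is followed by the edge $\et$ of an end $E_3$, or by an edge $\ew$. In the second case we go sideways to the next corner of the wheel. If that corner is not plain, then we are traversing an incoming arm backwards. If it is plain, then we read $\ew\ek\ek$, which is two steps sideways and one step forward, and we arrive at the next edge $\ew$. The same description can be read backwards from an incoming arm.

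Hence each staircase consists of an outgoing arm, some number $r\geq0$ of pieces $\ew\ek\ek$, and a reversed incoming arm. We have $r=0$ if the incoming arm is $\et$. The staircase goes $L+r$ steps forward and $o+2r+M$ steps sideways. Number the two staircases of a patch by $1$ and $2$. If their outgoing arms start at the same corner, then
\begin{equation}\label{same}
L_1+r_1=o_2+2r_2+M_2,\qquad L_2+r_2=o_1+2r_1+M_1 .
\end{equation}
If they start at different corners, then
\begin{equation}\label{diff}
L_1+r_1=L_2+r_2,\qquad o_1+2r_1+M_1=o_2+2r_2+M_2 .
\end{equation}

(a) {\it No row which starts at $E_1$ turns into $E_3$.} Otherwise the staircase which begins with its arm $\ek\emm^\ell$ goes only one step sideways. But the other arm at the same corner points sideways and has length at least two.

(b) {\it Every row which finishes at $E_3$ turns into $E_3$.} Otherwise the arms at its final end are $\et$ and $\eh\ew$. So (\ref{same}) holds with $M_1=1$, $r_1=0$ and $M_2=2$. By (a), the corner with two outgoing arms belongs to an end $E_2$, and its arms are $\et\ek\ek\emm^\ell$ and $\eh\emm^j$. The second equation is $L_2+r_2=o_1+1$. It forces staircase $2$ to begin with $\eh\emm^j$, and $r_2=0$. The first equation then gives $\ell=0$, a contradiction.

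(c) {\it No row which starts at $E_2$ turns into $E_3$.} Otherwise take such a row of greatest length $\ell$, and let staircase $1$ consist of its arm $\et\ek\ek\emm^\ell$ and the arm $\et$. By (b), the other arm at that end $E_3$ is an outgoing arm $\eh\emm^j$. So staircase $2$ has the incoming arm $\eh\ew$, and (\ref{diff}) gives $r_2=0$ and $j=\ell+1$. The row of $\eh\emm^j$ starts at $E_3$ and turns into a wheel, so by (b) it finishes at $E_2$. The other row of its strip runs from $E_2$ to $E_3$, so by (b) it turns into $E_3$. This contradicts the choice of $\ell$.

Each cap precedes a corner of a wheel, or the first triangle of a row which starts at $E_1$ or $E_2$. By (a) and (c), such a row precedes a corner of a wheel. By (b) and (c), a strip with one end $E_2$ has both ends $E_2$. So each cap leads to a corner of a wheel, and different caps lead to different corners. There are six caps and six corners, so every corner is reached.

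\step{5}
We determine the possible arrangements around the wheels.

A corner $f$ of a wheel which is not plain is the endpoint of one outgoing arm, and is the obtuse end of the edge $\ew$ of one incoming arm. Write $L(f),o(f),M(f)$ for the numbers attached to these arms. By Step 4 there are five types.
\[
\begin{array}{c|l|c|c|c}
\text{type}&f\text{ is preceded by}&L(f)&o(f)&M(f)\\ \hline
\mathrm{I}&\text{a twin}&1&0&2\\
\mathrm{II}&\text{the straight row of a strip }E_1E_4&1&0&\ell+2\\
\mathrm{III}&\text{the turning row of a strip }E_1E_4&\ell+1&0&2\\
\mathrm{IV}&\text{a row of a strip }E_2E_2&\ell+2&1&2\\
\mathrm{V}&\text{a row of a strip }E_1E_5&\ell+1&0&2
\end{array}
\]
Let $\iota f$ be the corner preceded by the other twin, or by the other row of the same strip. Then $\iota$ is an involution without fixed points. Let $f^+$ be the next corner on the same wheel which is not plain, and let $r(f)$ be the number of plain corners passed on the way. The outgoing arm of $f$ and the incoming arm of $f^+$ belong to one staircase, for which $r=r(f)$.

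Suppose that some $f$ has type V. The outgoing arms of $f$ and $\iota f$ start at the same corner. So the other obtuse corner of their patch has two incoming arms, and belongs to an end $E_5$. Thus $f^+$ has type V and $(\iota f)^+=\iota(f^+)$. Equations (\ref{same}) give
\[
r(f)=r(\iota f)=\ell-1 .
\]
If $f$ and $\iota f$ were on the same wheel, then that wheel would have $2+2r(f)$ corners. So $\iota$ exchanges the wheels.

Suppose now that no corner has type V. Then the outgoing arm of $f$ and the incoming arm of $\iota f$ start at the same obtuse corner. The other obtuse corner of their patch has the incoming arm of $f^+$ and the outgoing arm of $g=\iota(f^+)$. Hence $g^+=\iota f$, and $f^+\neq\iota f$ because the two obtuse corners are distinct. If $\iota$ preserved a wheel, then that wheel would have exactly two corners which are not plain, giving $f^+=\iota f$. So again $\iota$ exchanges the wheels.

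Put $J(f)=2L(f)-o(f)+M(\iota f)$. Eliminating $r_1$ and $r_2$ from (\ref{diff}) gives $J(f)=J(g)$. For types I, II, III, IV the values of $J$ are
\[
4,\qquad 4,\qquad 3\ell+4,\qquad 2\ell+5 .
\]
So if $f$ has type I or II, then $f^+$ has type I or III. In this case $L(f)=1$ and $M(\iota f)=2$, and the side following the outgoing arm has length at least two. These sides enclose two squares, so the patch is a $2\times1$ rectangle and $r(f)=0$. If $f$ has type III or IV, then $f^+$ has type II or IV. But type III cannot be followed by type IV, because the second equation of (\ref{diff}) would give $2r(f)=2r(g)+\ell+1$. Then $r(f)>0$, which leaves no room on the wheel for the corner of type II which must also occur.

Choosing one of the two wheels, we are left with the following cases.
\begin{enumerate}[(i)]
\item All six corners are plain.
\item The corners are II, III, plain, in this order, and the two strips have the same length $\ell$.
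\item The corners are I, I, I, or they are II, I, III and the two strips have the same length $\ell$.
\item The corners which are not plain have type IV.
\item The corners which are not plain have type V, and $r(f)=r(\iota f)=\ell-1$, where $\ell$ is the length of the strip of $f$.
\end{enumerate}
In (ii) and (iii) the equality of the lengths comes from $J(f)=J(g)$ for $f$ of type III.

\step{6}
We read off the braid systems.

Give lattice coordinates to a disk patch, or to an annular patch which has been cut open. Put the base point at the origin, next to a horizontal edge. Each corner of a square has weight $2$, and $\delta^2a\delta^{-2}=c$. So a path in the patch which finishes at $(i,j)$ next to a horizontal edge reads $a^ic^j$ in $G$.

Call a boundary edge {\it upper} if the patch lies to the right of its arrow, and {\it lower} otherwise. Consider a cap whose corner $C$ is at $(i,j)$. The loop which follows the arrow around its monogon reads $\delta a\delta^{-1}$ when based at the edge arriving at $C$, and $\delta^{-1}a\delta$ when based at the edge leaving $C$. For an upper cap, an edge of the patch which arrives at $C$ is horizontal, one which leaves $C$ is vertical, and the loop is clockwise. For a lower cap all three statements are reversed. Hence the clockwise loop reads
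\[
b_{i,j}\ \text{ for an upper cap},\qquad d_{i,j}^{-1}\ \text{ for a lower cap}.
\]
We list the caps in clockwise order around the patch.

{\it Case} (i). Around each wheel there is a closed boundary path $(\ew\ek\ek)^3$ without obtuse corners. The first of these bounds an annular patch. We orient $S^2$ so that its holonomy is $(6,3)$. The other boundary component of this patch is then not straight. So it has a reflex corner, and it is the path around the second wheel.

Place the upper reflex corners at $(2j,j)$. The lower ones are at $(2j+p-1,j+1)$ for some integer $p$. Counting preimages by winding numbers shows that the universal cover of the patch develops bijectively onto the squares between the two paths. Consecutive horizontal rows of these squares have a common edge only if $p\geq4$. So $p\geq4$. Since $d_{2j+p-1,j+1}=b_{2j+p,j}$, we obtain the tuple which defines $\mathcal{A}_p$. If $p$ is even, then all its permutations fix $1$ and the closure is disconnected.

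{\it Case} (ii). Take the patch which contains the outgoing arm of the corner of type III. Both staircases have $L=\ell+1$, $r=1$ and $M=\ell+2$. Each obtuse corner is behind an end $E_1$, so the patch meets all six caps. Orient $S^2$ so that the outgoing arm at the initial corner $(0,0)$ points north. The other obtuse corner is $(\ell+4,\ell+2)$. The upper reflex corner is $(2,\ell+1)$ and the lower one is $(\ell+2,1)$. We obtain the tuple which defines $\mathcal{B}_p$, with $p=\ell+3$. If $p$ is even, then its permutations are $(2\,3)$ and $(1\,4)$ and the closure is disconnected.

{\it Case} (iii). Put $q=2$ for I, I, I, and $q=\ell+2$ for II, I, III. There is a rectangular patch with obtuse corners $(0,0)$ and $(q,q-1)$, for a suitable orientation, which lie at two different vertices $COCO$. It gives the first four entries of $\mathcal{C}_{2q-1}$, up to the order of commuting entries. The other two caps are twins. Reading them along parallel arcs gives a conjugate $(\beta,\beta'^{-1})$ of $(b,d^{-1})$. The product $\beta\beta'^{-1}$ is determined by the first four entries. It determines $\beta$ and $\beta'$, because its square is a product of opposite Dehn twists along the two disjoint curves around their arcs. The last two entries of $\mathcal{C}_{2q-1}$ are such a pair, and by Step 7 they have the required product. So we obtain $\mathcal{C}_{2q-1}$.

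{\it Cases} (iv) {\it and} (v). Let $f_0,f_1,f_2$ be the corners of the chosen wheel in cyclic order. Reverse the arrows if necessary so that they follow this order, and orient $S^2$ so that the wheel is on their left. If $f_i$ is not plain, let $P_i$ be the patch which contains its outgoing arm, with origin $f_i$. The edge $\ew$ leaving $f_i$ is a horizontal upper edge of $P_i$.

Since $\iota$ exchanges the wheels, the patches $P_i$ are distinct, and each cap is counted on exactly one of them. Walking along an edge $\ew$ and passing the next corner of the wheel reads $a\delta=\eta$. So we obtain a braid system by conjugating the list of $P_i$ by $\eta^i$, and concatenating these lists in decreasing order of $i$.

In case (iv), the initial corner of $P_i$ is $(-1,-\ell-2)$. The upper caps have even first coordinate and the lower caps have odd first coordinate. So the permutation of each entry in the list of $P_i$ fixes $1$. The permutation of $\eta=a^2bc$ also fixes $1$. Hence the closure is disconnected.

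In case (v), the initial corner of $P_i$ is $(0,-\ell-1)$, and it carries two caps. Relative to this corner, the upper reflex corners are $(2j,\ell+j)$ and the lower ones are $(\ell+j,2j)$, for $1\leq j\leq\ell-1$. So $P_i$ contributes $\Omega_\ell^{(i)}$. The lengths $\ell=r(f_i)+1$ add up to three. Up to cyclic order they are $(3)$, $(2,1)$ or $(1,1,1)$, and we obtain $\mathcal{S}_1$, $\mathcal{S}_2$ or $\mathcal{S}_3$. This proves (1).

\step{7}
We check that each tuple in the list has product $1$.

Put $\varepsilon=ba^2c=(bc)\eta(bc)^{-1}$, so that $\varepsilon^3=\delta^4$. Then $b\,b_{2,1}b_{4,2}=\delta^4a^{-6}c^{-3}$ commutes with $a^p$. This settles $\mathcal{A}_p$.

Put $\zeta=ac^{-1}$ and $\omega=bd^{-1}=b\zeta b^{-1}\zeta^{-1}$. Both $b$ and $d$ commute with $\omega$. The braid relations give $a(b\zeta b^{-1})a^{-1}=\omega$, and hence
\[
a^ic^j\,\omega\,c^{-j}a^{-i}=\zeta^{-j}\omega\zeta^{-i},\qquad b\zeta b^{-1}=\omega\zeta,\qquad d\zeta d^{-1}=\zeta\omega .
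\]
Move the last factor of the product of $\mathcal{B}_p$ to the front, and conjugate by $a^{-2}c^{2-p}$. The result is
\[
\zeta^{p-2}\omega\zeta^2\cdot b\cdot\zeta^{-1}\omega\zeta^{1-p}\cdot\zeta^{p-2}b^{-1}\zeta^{2-p}.
\]
This is $1$, because $b\zeta^{-1}\omega\zeta^{-1}b^{-1}=\zeta^{-2}\omega^{-1}$. For $\mathcal{C}_p$, put $\rho=\omega\zeta^{1-q}$. The first four entries have product $\rho^2\zeta^{-1}$, and the last two have product $\gamma\zeta\gamma^{-1}=\zeta\rho^{-2}$.

For $\mathcal{S}_m$, put $e=bcb^{-1}=\varepsilon c\varepsilon^{-1}$. From $bcd=dab$ we get $e=dad^{-1}$, so $e$ commutes with $\delta^2$. We have
\[
b\prod_{j=1}^{\ell-1}b_{2j,\ell+j}=\varepsilon c^\ell\varepsilon^{\ell-1}(ac)^{-2\ell}=e^\ell\varepsilon^\ell(ac)^{-2\ell}.
\]
Conjugation by $\delta^2$ takes $b_{i,j}$ to $d_{j,i}$. So the product of $\Omega_\ell$ is $b^{-1}e^\ell\varepsilon^\ell\bar\varepsilon^{-\ell}e^{-\ell}b$, where $\bar\varepsilon=\delta^2\varepsilon\delta^{-2}$. It follows that the product of $\Omega_\ell^{(i)}$ is $\eta^{i+\ell}\xi^{-\ell}\eta^{-i}$, where $\xi=(bc)^{-1}\bar\varepsilon(bc)$. Thus the product of $\mathcal{S}_m$ is $\eta^3\xi^{-3}=1$.

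\step{8}
We compute the knot group $\pi$ from (\ref{group}).

Write $X=(u_1,u_0,v_1,v_0)$, $x=u_1$ and $y=u_0$. Define $u_i$ and $v_i$ for all $i$ by $u_{i+1}u_i=u_1u_0$ and $v_{i+1}v_i=v_1v_0$. Then $X\cdot a^ic^j=(u_{i+1},u_i,v_{j+1},v_j)$. So
\[
b_{i,j}\ \text{ gives the relation }\ u_i=v_{j+1},\qquad d_{i,j}\ \text{ gives }\ u_{i+1}=v_j .
\]
In particular $b$ and $d$ together give $X=(x,y,y,x)$. Note also that $(x_1,x_2,x_3,x_4)\cdot\delta$ is a simultaneous conjugate of $(x_2,x_3,x_4,x_1)$.

{\it The three families.} As $p$ is odd, the permutations generate a transitive group and the closure is a 2-knot. In each case $x$ and $y$ generate $\pi$. We show that the square of a meridian is central.

For $\mathcal{A}_p$ the relations are $v_{j+1}=u_{2j}=u_{2j+p}$ for $j=0,1,2$. So $v_3v_2=v_2v_1$ becomes $u_4u_2=u_2u_0$. This says that $xy$ commutes with $xyx^{-1}y$, which is equivalent to $x^2y=yx^2$.

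For $\mathcal{B}_p$ we have $u_p=y$, and hence $u_{p+1}=x$. Then $v_p=x$ and $v_{p-1}=u_2=xyx^{-1}$. Now $v_pv_{p-1}=yx$ gives $x^2y=yx^2$.

For $\mathcal{C}_p$ put $w=u_q=v_q$ and $w'=u_{q+1}=v_{q-1}$. Then $xy=w'w$ and $yx=ww'$. Since $d^{-2}=\delta^{-1}a^{-2}\delta$, the last entry gives $y=w^{-1}xw$. So conjugation by $w$ exchanges $x$ and $y$, and $w^2$ is central.

Dividing $\pi$ by this central square does not change the commutator subgroup, and the quotient is dihedral. In it $u_i=(xy)^iy$. For $\mathcal{A}_p$ the remaining relations say that $(xy)^p=1$. For $\mathcal{B}_p$ and $\mathcal{C}_p$ we have $v_j=u_{1-j}$, so $b_{i,j}$ and $d_{i,j}$ give $(xy)^{i+j}=1$. The last entry of $\mathcal{C}_p$ gives $(xy)^p=1$, and the fifth relation follows from the others by Step 7. Thus $N=\Lambda/(p,t+1)$.

{\it The sporadic examples.} Let $N$ be the kernel of the map $\pi\to\Z$ which sends each meridian to $1$. Write the generating tuple as $W=(x,r_0,r_1,r_2)$, and put $r_{i+3}=xr_ix^{-1}$ for all $i$. Then $W\cdot\eta^i$ is a simultaneous conjugate of $(x,r_i,r_{i+1},r_{i+2})$. So $\Omega_1^{(i)}$ gives
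\begin{equation}\label{om1}
r_{i+1}r_{i+2}=r_{i+2}r_i=r_ix .
\end{equation}

For $\mathcal{S}_3$, the group $N$ has generators $s_i=r_ix^{-1}$ and relations $s_i=s_{i+2}s_{i+3}=s_{i+1}s_{i+5}$ for all $i$. Then
\[
s_2s_3=s_0=s_1s_5=s_3s_4s_5=s_3s_2 .
\]
So consecutive generators commute, and $s_0=s_2s_3$ commutes with $s_2$. As $s_0,s_1,s_2$ generate $N$, it is abelian. Since $\lambda^3+\lambda^2-1$ divides $\lambda^5+\lambda-1$, we get $N=\Z[\lambda]/(\lambda^3+\lambda^2-1)$ with $t=\lambda^3$. Here $1-t=\lambda^2$ and $\lambda=t/(1-t)$. So $N=\Lambda/(t^3-2t^2+3t-1)$.

For $\mathcal{S}_1$ and $\mathcal{S}_2$, put $X=W\cdot c^{-\ell-1}=(x,y,y,x)$, with $\ell=3$ and $\ell=2$ respectively. The group $N$ is generated by the elements $z_i=x^iyx^{-i-1}$, and every relation among them may be shifted. We have
\begin{gather*}
u_2=z_1x,\qquad u_4=z_1z_3z_2^{-1}x,\qquad v_2=z_0z_1^{-1}x,\qquad v_3=z_0z_2z_1^{-1}x,\\
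v_4=z_0z_2(z_1z_3)^{-1}x,\quad v_5=z_0z_2z_4(z_1z_3)^{-1}x,\quad v_6=z_0z_2z_4(z_1z_3z_5)^{-1}x .
\end{gather*}

For $\mathcal{S}_2$ the relations are $u_2=v_4$, $u_4=v_2$, and (\ref{om1}) for $i=2$. Here $r_2=v_3$, $r_3=u_2$ and $r_4=xv_4x^{-1}$. These relations are equivalent to
\[
z_1z_3=z_1^{-1}z_0z_2=z_0z_1^{-1}z_2=z_0z_2z_1^{-1}=z_2z_1z_3z_2^{-1}.
\]
So $z_1$ commutes with $z_0$ and $z_2$, and therefore with $z_3$. Three consecutive $z_i$ generate $N$, so $N$ is abelian and equals $\Lambda/(t^3-t^2+2t-1)$.

For $\mathcal{S}_1$, the relation $u_2=v_5$ is $z_0z_2z_4=z_1^2z_3$. Given this relation and its shift, $u_4=v_6$ is equivalent to $z_0=z_1z_3$. The first relation then becomes $z_0z_1=z_1z_0$. Also $z_0=z_1z_3$ commutes with $z_2$, so $N$ is abelian. The other two relations are obtained by exchanging $x$ and $y$. This acts as $-1$ on the abelianized kernel, so they add nothing. Hence $N=\Lambda/(t^3+t-1)$.

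In all three cases $1-t$ is invertible on $N$. So $H_1(\pi)=\Z$ and the closure is a 2-knot.

{\it The knots are not ribbon.} The group $\pi$ of a ribbon 2-knot has a presentation of deficiency one. Let $\widetilde Y$ be the infinite cyclic cover of its 2-complex, and let $\mathbb{F}$ be a field. The $\mathbb{F}[t,t^{-1}]$-modules $H_0(\widetilde Y;\mathbb{F})$ and $H_1(\widetilde Y;\mathbb{F})$ are torsion. So $H_2(\widetilde Y;\mathbb{F})$ has rank zero, and it vanishes because it is a submodule of a free module. Hence
\begin{equation}\label{H2}
H_2([\pi,\pi];\mathbb{F})=0\quad\text{for every field }\mathbb{F}.
\end{equation}
This fails for $\Z/p$ and for $\Z^3$. So the knots in the list are not ribbon, and by \cite{Kamada92} their braid index is four. This proves (2).\qed

\medskip
A 2-knot of braid index at most four is the closure of a surface braid of degree exactly four, by stabilization. So the theorem has the following consequence.

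\begin{cor}\label{cor1}
Up to mirror image and orientation, the non-ribbon 2-knots of braid index four are exactly the closures of $\mathcal{A}_p$, $\mathcal{B}_p$, $\mathcal{C}_p$ and $\mathcal{S}_m$. For a surface braid of degree four whose closure is a 2-knot $F$, the following are equivalent: its braid system is ribbon; $F$ is ribbon; the group of $F$ has deficiency one.
\end{cor}

Let $\tau^nK$ be the $n$-twist spin of a non-trivial classical knot $K$, where $n\geq2$. Its group $\pi$ is obtained from the group of $K$ by making the $n$th power of a meridian $\mu$ central, and $[\pi,\pi]$ is the fundamental group of the $n$-fold cyclic branched cover $\Sigma_n$ of $K$ \cite{Zeeman}. Cochran \cite{Cochran} proved that $\tau^nK$ is not ribbon.

\begin{cor}\label{cor2}
Let $K$ be a non-trivial knot. If $n\geq3$, or if $n=2$ and $K$ is not a 2-bridge knot, then the braid index of $\tau^nK$ is at least five.
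\end{cor}

\begin{proof}
Otherwise $\pi$ is one of the groups in Theorem \ref{main}. The three cubic polynomials there are irreducible, so their roots are not roots of unity. As $\mu^n$ is central, we get $\pi_1(\Sigma_n)=\Z/p$, and $\mu^2$ is central. By the geometrization theorem $\Sigma_n$ is a lens space. If $n=2$, then $K$ is a 2-bridge knot by \cite{HR}.

Let $n\geq3$. The finite group $\pi/\langle\mu^n\rangle$ acts on the universal cover $S^3$ of $\Sigma_n$, preserving orientation. Each component of the preimage of $K$ is fixed pointwise by a conjugate of $\mu$, and hence by the non-trivial central element $\mu^2$. By Smith theory this preimage is a single circle. So the whole group fixes that circle pointwise and is cyclic. This is a contradiction, since its commutator subgroup is $\Z/p$.
\end{proof}

\begin{rem}
Step 2 also shows that every surface braid of degree four with at most four branch points is ribbon. The tori in \cite{Nakamura} have eight branch points. For these, (\ref{GB}) allows up to two vertices which are not flat, and our classification does not cover them.
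\end{rem}

\section{Examples}\label{examples}

\begin{ex}
The 2-twist spun trefoil has braid index four \cite{Kamada92} and commutator subgroup $\Z/3$. So it is the closure of $\mathcal{C}_3$, up to mirror image and orientation. The tiling is that of the case I, I, I, with two wheels, six caps and six rhombi. By Theorem \ref{main}, no other 2-knot of braid index four has this group, and all surface braids of degree four which present this knot are similar.
\end{ex}

\begin{ex}
The system $\mathcal{S}_1$ is conjugate to
\[
(b,\ b_{2,4},\ b_{4,5},\ d_{5,4}^{-1},\ d_{4,2}^{-1},\ d^{-1})
\]
after slides, and it is read from the patch in Figure \ref{fig}. Its knot group is $\Z^3\rtimes_\Phi\Z$, where $\Phi$ is the companion matrix of $t^3+t-1$. We have $\det\Phi=1$ and $\det(I-\Phi)=1$, and the same holds for $\mathcal{S}_2$ and $\mathcal{S}_3$. So these are groups of the knots which Cappell and Shaneson \cite{CS} constructed in homotopy 4-spheres from mapping tori of the 3-torus. By Theorem \ref{main}, exactly three of their infinitely many groups occur in braid index four.
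\end{ex}

\begin{ex}
Let $F$ be any knot in the list, and let $F'$ be the spun trefoil, which has braid index three. Kamada, Satoh and Takabayashi \cite{KST} proved that the braid index of a connected sum of two non-trivial 2-knots is at most the sum of their braid indices minus two. So $F\#F'$ has braid index at most five. Its commutator subgroup is the free product of $N$ and a free group of rank two. This group is not abelian and does not satisfy (\ref{H2}). Hence the braid index of $F\#F'$ is exactly five.
\end{ex}

\begin{thebibliography}{99}
\bibitem{BP} S. Barr\'e and M. Pichot, {\it $\mathrm{Aut}(F_2)$ puzzles}, arXiv:1410.7742.
\bibitem{BDM} D. Bessis, F. Digne and J. Michel, {\it Springer theory in braid groups and the Birman--Ko--Lee monoid}, Pacific J. Math. {\bf 205} (2002), 287--309.
\bibitem{Brady} T. Brady, {\it Artin groups of finite type with three generators}, Michigan Math. J. {\bf 47} (2000), 313--324.
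\bibitem{CS} S. E. Cappell and J. L. Shaneson, {\it There exist inequivalent knots with the same complement}, Ann. of Math. {\bf 103} (1976), 349--353.
\bibitem{CJKS} J. S. Carter, D. Jelsovsky, S. Kamada and M. Saito, {\it Computations of quandle cocycle invariants of knotted curves and surfaces}, Adv. Math. {\bf 157} (2001), 36--94.
\bibitem{Cochran} T. Cochran, {\it Ribbon knots in $S^4$}, J. London Math. Soc. {\bf 28} (1983), 563--576.
\bibitem{CP} J. Crisp and L. Paoluzzi, {\it On the classification of CAT(0) structures for the 4-string braid group}, Michigan Math. J. {\bf 53} (2005), 133--163.
\bibitem{HR} C. Hodgson and J. H. Rubinstein, {\it Involutions and isotopies of lens spaces}, in: Knot Theory and Manifolds, Lecture Notes in Math. {\bf 1144}, Springer, 1985, 60--96.
\bibitem{Kamada92} S. Kamada, {\it Surfaces in $\mathbb{R}^4$ of braid index three are ribbon}, J. Knot Theory Ramifications {\bf 1} (1992), 137--160.
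\bibitem{Kamada94} S. Kamada, {\it A characterization of groups of closed orientable surfaces in 4-space}, Topology {\bf 33} (1994), 113--122.
\bibitem{Kamada98} S. Kamada, {\it Standard forms of 3-braid 2-knots and their Alexander polynomials}, Michigan Math. J. {\bf 45} (1998), 189--205.
\bibitem{KamadaBook} S. Kamada, {\it Braid and Knot Theory in Dimension Four}, Math. Surveys Monogr. {\bf 95}, Amer. Math. Soc., 2002.
\bibitem{Kamada07} S. Kamada, {\it Graphic descriptions of monodromy representations}, Topology Appl. {\bf 154} (2007), 1430--1446.
\bibitem{KST} S. Kamada, S. Satoh and M. Takabayashi, {\it The braid index is not additive for the connected sum of 2-knots}, Trans. Amer. Math. Soc. {\bf 358} (2006), 5425--5439.
\bibitem{NH} T. Nagase and A. Hirota, {\it The closure of a surface braid represented by a 4-chart with at most one crossing is a ribbon surface}, Osaka J. Math. {\bf 43} (2006), 413--430.
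\bibitem{NS2} T. Nagase and A. Shima, {\it On charts with two crossings II}, Osaka J. Math. {\bf 49} (2012), 909--929.
\bibitem{NS3} T. Nagase and A. Shima, {\it The linear minimal 4-chart with three crossings}, arXiv:2509.04114.
\bibitem{Nakamura} I. Nakamura, {\it Braiding surface links which are coverings over the standard torus}, arXiv:0905.1469.
\bibitem{Tanaka} K. Tanaka, {\it The braid index of surface-knots and quandle colorings}, Illinois J. Math. {\bf 49} (2005), 517--522.
\bibitem{Zeeman} E. C. Zeeman, {\it Twisting spun knots}, Trans. Amer. Math. Soc. {\bf 115} (1965), 471--495.
\end{thebibliography}

\end{document}
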